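\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbf E}
\newcommand{\un}{\mathbf u}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\pagestyle{plain}
\title{Entropy power of tensor products of representations of large unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimension of a random irreducible component of a tensor product of representations of $U(N)$ as $N\to\infty$. We prove that the dimension raised to the power $4/N^2$ becomes superadditive once an absolute constant is subtracted. This is an entropy power inequality for the quantized free convolution. We also solve the analogue of Shannon's monotonicity problem for tensor powers and for restrictions to smaller unitary groups. Both results hold for all limit shapes, including those with frozen parts. The proofs rest on a formula which expresses the logarithmic energy as an area integral.
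\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the growth of dimensions in tensor products of representations of the unitary group $U(N)$ for large $N$. We begin with an informal account of the problem and of the answers.

Take two irreducible representations with highest weights $\lambda$ and $\mu$ of order $N$, and pick an irreducible component $\nu$ of their tensor product with probability proportional to the dimension of its isotypic subspace. Bufetov and Gorin \cite{BG} proved by the method of Schur generating functions that $\nu$ has a deterministic limit shape. Limit shapes are probability measures with density at most $1$, and the resulting operation $m_1\otimes m_2$ on them is called the \textit{quantized free convolution}. The dimension is determined by the limit shape $m$: the quantity $(\dim\lambda)^{4/N^2}$ converges to
\begin{equation}\label{eq:P}
\PP(m)=\exp\bigl(2\Sigma(m)+3\bigr),\qquad \Sigma(m)=\iint\log|a-b|\,m(da)\,m(db).
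\end{equation}
We call $\PP(m)$ the \textit{entropy power} of $m$. For sums of independent random variables, and for sums of free ones, the entropy power is superadditive, and it is monotone along the central limit theorem. Our problem is to decide whether these two laws survive quantization. To our knowledge, neither was known in any form.

\textbf{Entropy power inequality.} In Theorem \ref{thm:epi} we show that there is an absolute constant $C$ such that
$$
\PP(m_1\otimes m_2)\ge \PP(m_1)+\PP(m_2)-C
$$
for all limit shapes $m_1,m_2$. Thus a typical component $\nu$ satisfies
$$
(\dim\nu)^{4/N^2}\ge(\dim\lambda)^{4/N^2}+(\dim\mu)^{4/N^2}-C-o(1).
$$
The classical inequality goes back to Shannon and Stam \cite{St}, and the free one is due to Szarek and Voiculescu \cite{SV}. No constant is subtracted there. Here the trivial representation forces $C\ge1$, and in Section \ref{sec:examples} we show that $C=1$ is not enough.

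\textbf{Monotonicity.} The powers $m^{\otimes t}$ are defined for all real $t\ge1$. For integer $t$ they describe tensor powers, and for any $t$ they describe restrictions from $U(N)$ to $U(\lfloor N/t\rfloor)$. In Theorem \ref{thm:mono} we prove that the function
$$
t\mapsto \frac{\PP(m^{\otimes t})-C}{t}
$$
is nondecreasing, and we compute its limit. For independent random variables monotonicity was established by Artstein, Ball, Barthe and Naor \cite{ABBN}. The free case was settled by Shlyakhtenko \cite{Sh} for integer $t$ and by Shlyakhtenko and Tao \cite{ShT} for real $t$. The papers \cite{SV} and \cite{ShT} are the closest to ours.

\bigskip

There is a related line of work for $N=1$, where tensor products amount to sums of integers. Tao \cite{T} proved an approximate entropy power inequality for identically distributed discrete summands of large entropy and conjectured approximate monotonicity; see \cite{Ga} for log-concave summands. We treat the opposite regime $N\to\infty$, and we make no claim for fixed $N$. We also do not find the best value of $C$. The value given by our proofs is very large.

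Let us comment on the method. If $\un$ is the uniform measure on $[0,1]$ and $\boxplus$ is the free convolution, then $(m_1\otimes m_2)\boxplus\un=m_1\boxplus m_2$. So the free inequalities bound the energy of a smoothed version of the measure we need. The effect of smoothing depends on the structure of the measure at scale $1$, which a large entropy power does not control. We have to show that every loss at this scale is paid for by a gain elsewhere. To do so, we write $\Sigma(m)$ as an integral over the upper half-plane, where losses and gains can be compared point by point. Changing variables in such integrals with the help of Littlewood's inequality is a standard device for composition operators \cite{Sha}. For monotonicity we also need an exact formula for the deficit in the free case, Proposition \ref{prop:identity}.

Section \ref{sec:setting} contains the definitions and the known results that we use. The area formula and its consequences are derived in Section \ref{sec:area}. The two main theorems are proved in Sections \ref{sec:epi} and \ref{sec:mono}, and Section \ref{sec:examples} shows by examples what cannot be improved in them. In Appendix A we add an exact analogue of Stam's inequality.

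\section{Setting of the problem}\label{sec:setting}

In this section we recall the quantized free convolution and reduce questions about dimensions to questions about $\PP$.

\subsection{Quantized free convolution}
Let $\HH$ be the open upper half-plane. For a compactly supported probability measure $\mu$ on $\R$ put
$$
G_\mu(z)=\int\frac{\mu(ds)}{z-s},\qquad R_\mu(g)=G_\mu^{(-1)}(g)-\frac1g,
$$
where the inverse function is taken near $g=0$. The functions $1/G_\mu$ are exactly the analytic maps $\HH\to\HH$ which have a convergent expansion $z+a_0+a_1/z+\cdots$ with real coefficients at infinity. They satisfy $\Im(1/G_\mu(z))\ge\Im z$. The free convolution and its powers $\mu^{\boxplus t}$, $t\ge 1$, are the compactly supported probability measures determined by $R_{\mu_1\boxplus\mu_2}=R_{\mu_1}+R_{\mu_2}$ and $R_{\mu^{\boxplus t}}=tR_\mu$, see \cite{NS}.

We call an analytic map $\omega\colon\HH\to\HH$ \textit{normalized} if $\omega(iR)/(iR)\to1$ as $R\to+\infty$. We need two results from free probability.

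\begin{thm}[\cite{V1}, \cite{Bi}, \cite{BB}]\label{thm:sub}
For $\nu=\mu_1\boxplus\mu_2$ there are normalized maps $\omega_1,\omega_2$ with $G_\nu=G_{\mu_i}\circ\omega_i$ and $\omega_1+\omega_2=z+1/G_\nu$. For $\nu=\mu^{\boxplus t}$ there is a normalized map $\omega$ with $G_\nu=G_\mu\circ\omega$ and $t\omega=z+(t-1)/G_\nu$.
\end{thm}

\begin{thm}[\cite{SV}]\label{thm:SV}
For compactly supported probability measures, $\PP(\mu_1\boxplus\mu_2)\ge\PP(\mu_1)+\PP(\mu_2)$.
\end{thm}

Denote by $\M$ the set of compactly supported probability measures with density at most $1$. A compactly supported probability measure $m$ lies in $\M$ if and only if $G_m$ maps $\HH$ into the strip $\mathbb S=\{-\pi<\Im g<0\}$. The function $G_\un(z)=\log\frac z{z-1}$ maps $\HH$ conformally onto $\mathbb S$, and its inverse is
$$
U(g)=\frac1{1-e^{-g}}.
$$
For $m\in\M$ set $F_m=U\circ G_m$. For each $\theta\in[0,1]$ there is a compactly supported probability measure $m^{(\theta)}$ with $1/G_{m^{(\theta)}}=F_m-\theta$. Since $G_m=G_\un\circ F_m$, we have the spectral averaging formula
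\begin{equation}\label{eq:average}
m=\int_0^1 m^{(\theta)}\,d\theta,
\end{equation}
and $m\mapsto m^{(0)}$ is a bijection from $\M$ onto the compactly supported probability measures. In \cite{BG} the measure $m^{(0)}$ arises as the limit of the Perelomov--Popov measures.

\begin{defi}
For $m_1,m_2,m\in\M$ and $t\ge1$ the measures $m_1\otimes m_2$ and $m^{\otimes t}$ in $\M$ are defined by
$$
(m_1\otimes m_2)^{(0)}=m_1^{(0)}\boxplus m_2^{(0)},\qquad (m^{\otimes t})^{(0)}=(m^{(0)})^{\boxplus t}.
$$
\end{defi}

We have $R_{m^{(0)}}(1-e^{-g})=G_m^{(-1)}(g)-U(g)=R_m(g)-R_\un(g)$. Thus $R_m-R_\un$ is additive under $\otimes$ and is multiplied by $t$ under $m\mapsto m^{\otimes t}$, which is the description given in \cite{BG}. In particular, $\un\otimes m=m$ and
\begin{equation}\label{eq:smooth}
(m_1\otimes m_2)\boxplus\un=m_1\boxplus m_2 .
\end{equation}
For $m=m_1\otimes m_2$ Theorem \ref{thm:sub} gives normalized maps with
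\begin{equation}\label{eq:sub}
G_m=G_{m_i}\circ\omega_i,\qquad F_m=F_{m_i}\circ\omega_i,\qquad \omega_1+\omega_2=z+F_m .
\end{equation}
For $m\in\M$ and $t\ge1$ it gives a normalized map with
\begin{equation}\label{eq:subt}
G_{m^{\otimes t}}=G_m\circ\omega,\qquad t\omega=z+(t-1)F_m\circ\omega .
\end{equation}

\begin{lem}\label{lem:U}
Let $g\in\mathbb S$ and $y=-\Im g$. Then
$$
\Bigl|U(g)-\frac1g\Bigr|\le2,\qquad 0\le \Im\frac1g-\Im U(g)\le \frac y{\pi^2}.
$$
\end{lem}

\begin{proof}
The function $U(g)-1/g$ is analytic and bounded for $|\Im g|\le\pi$, and it is real on $\R$. On the lines $|\Im g|=\pi$ we have $U(g)\in(0,1)$ and $|1/g|\le1/\pi$. Both upper bounds now follow from the maximum principle. The lower bound is the inequality $\Im(1/G_\un(z))\ge\Im z$ at $z=U(g)$.
\end{proof}

\subsection{Random components and their dimensions}
Irreducible representations $V_\lambda$ of $U(N)$ are indexed by \textit{signatures}, that is, integer sequences $\lambda_1\ge\dots\ge\lambda_N$. Put $\ell_i=\lambda_i+N-i$, and let $m[\lambda]\in\M$ have density $1$ on $\bigcup_i[\ell_i/N,(\ell_i+1)/N]$. Following \cite{BG}, we call a sequence of signatures $\lambda(N)$ \textit{regular} if for some piecewise continuous function $f$ on $[0,1]$ the numbers $|\lambda_j(N)/N-f(j/N)|$ are uniformly bounded and their average over $j$ tends to $0$. Then $m[\lambda(N)]$ converges to a measure in $\M$, the \textit{limit shape}.

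A \textit{random component} of a representation $V=\bigoplus_\nu c_\nu V_\nu$ is a signature $\nu$ chosen with probability $c_\nu\dim\nu/\dim V$.

\begin{thm}[\cite{BG}]\label{thm:BG}
Let $\lambda^1(N),\dots,\lambda^n(N)$ be regular with limit shapes $m_1,\dots,m_n$. If $\nu$ is a random component of $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^n}$, then the moments of $m[\nu]$ converge in probability to those of $m_1\otimes\dots\otimes m_n$. If $0<\alpha<1$ and $\nu$ is a random component of the restriction of $V_{\lambda^1}$ to $U(\lfloor\alpha N\rfloor)$, they converge in probability to those of $m_1^{\otimes 1/\alpha}$.
\end{thm}

In \cite{BG} atoms at the points $\ell_i/N$ are used instead of intervals, which does not affect the limits.

\begin{lem}\label{lem:dim}
$(i)$ If probability measures with uniformly bounded densities converge in moments to a compactly supported measure $\mu$, then their energies converge to $\Sigma(\mu)$.

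$(ii)$ Uniformly in $\lambda$ we have $\log\PP(m[\lambda])=\frac4{N^2}\log\dim\lambda+O(1/N)$.
\end{lem}

\begin{proof}
In $(i)$ the measures converge weakly, and the bounds on densities and second moments make $\log|a-b|$ uniformly integrable. For $(ii)$, let $\theta,\theta'$ be independent and uniform on $[0,1]$. Then $\E\log|d+\theta-\theta'|=\log d+O(d^{-2})$ for integers $d\ge1$. Hence
$$
\Sigma(m[\lambda])=\frac2{N^2}\sum_{i<j}\log(\ell_i-\ell_j)-\log N+O(1/N).
$$
Subtract the same relation for $\lambda=0$, where $m[0]=\un$ and $\Sigma(\un)=-3/2$, and use Weyl's formula $\dim\lambda=\prod_{i<j}(\ell_i-\ell_j)/(j-i)$.
\end{proof}

\section{Energy as an area integral}\label{sec:area}

Here we express the change of energy under subordination as the integral of a nonnegative function. Then we prepare the lower bounds for this function which are used in both main proofs.

\subsection{The area formula}
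For $m\in\M$ define a measure on $\HH$ by
$$
dA_m(z)=\frac2\pi(\Im z)^2\,|G_m'(z)|^2\,d^2z ,
$$
where $d^2z$ is the Lebesgue measure.

\begin{lem}\label{lem:area}
As $\ep\to0$, we have $A_m(|G_m|>\ep)=\log(1/\ep)-\Sigma(m)-1+o(1)$.
\end{lem}

\begin{proof}
For real $a\neq b$ put $\kappa=i(a-b)/2$. By residues, for $Y>0$,
$$
\int_\R\frac{ds}{(s+iY-a)^2(s-iY-b)^2}=\frac\pi{2(Y+\kappa)^3}.
$$
Moreover,
$$
\int_0^R\frac{Y^2\,dY}{(Y+\kappa)^3}=\log\frac{R+\kappa}\kappa-\frac32+\frac{2\kappa}{R+\kappa}-\frac{\kappa^2}{2(R+\kappa)^2}.
$$
We integrate the real part against $m(da)m(db)$; Fubini's theorem applies because $\log|a-b|$ is integrable. This gives
$$
A_m(\Im z<R)=\log(2R)-\Sigma(m)-\tfrac32+o(1),\qquad R\to\infty.
$$
In a fixed large disc $A_m$ is finite and $G_m$ has no zeros, so the part of the disc where $|G_m|\le1/R$ has measure $o(1)$. Outside the disc, for $z=\varrho e^{i\phi}$, we have $|G_m|^{-1}=\varrho+O(1)$ and $dA_m=\frac2\pi\sin^2\phi\,(1+O(1/\varrho))\,d\phi\,d\varrho/\varrho$. Therefore
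$$
A_m(\Im z<R)-A_m(|G_m|>1/R)\longrightarrow\frac2\pi\int_0^\pi\sin^2\phi\,\log\frac1{\sin\phi}\,d\phi=\log2-\frac12 ,
$$
and the lemma follows.
\end{proof}

The next statement is Littlewood's inequality with the base point at infinity.

\begin{lem}\label{lem:count}
If $\omega$ is normalized and $w\in\HH$, then $\sum_{\omega(z)=w}\Im z\le\Im w$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_k$ be distinct preimages of $w$. By the Schwarz lemma,
$$
\Bigl|\frac{\omega(\zeta)-w}{\omega(\zeta)-\bar w}\Bigr|\le\prod_j\Bigl|\frac{\zeta-z_j}{\zeta-\bar z_j}\Bigr|,\qquad \zeta\in\HH.
$$
At $\zeta=iR$ the logarithms of the two sides are $-2\Im w/R$ and $-2\sum_j\Im z_j/R$, up to $o(1/R)$.
\end{proof}

\begin{prop}\label{prop:gain}
Let $m,\tilde m\in\M$ and $G_{\tilde m}=G_m\circ\omega$ with $\omega$ normalized. Then
$$
\Sigma(\tilde m)-\Sigma(m)=\frac2\pi\int_\HH\Bigl((\Im w)^2-\sum_{\omega(z)=w}(\Im z)^2\Bigr)|G_m'(w)|^2\,d^2w,
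$$
and the integrand is nonnegative.
\end{prop}

\begin{proof}
Nonnegativity follows from Lemma \ref{lem:count}. By the change of variables $w=\omega(z)$, the integral over $\{|G_m|>\ep\}$, with its factor $2/\pi$, equals $A_m(|G_m|>\ep)-A_{\tilde m}(|G_{\tilde m}|>\ep)$. It remains to let $\ep\to0$ and apply Lemma \ref{lem:area}.
\end{proof}

In particular, $\PP(m_1\otimes m_2)\ge\PP(m_1)$. Taking $m_1=\un$ we see that $\PP\ge1$ on $\M$.

\begin{lem}\label{lem:bath}
Let $m\in\M$ and $g_*=\sqrt{e/\PP(m)}$. For every bounded nondecreasing function $T\ge0$ on $(0,\infty)$,
$$
\int_\HH T(|G_m|)\,dA_m\ge\int_0^{g_*}T(g)\,\frac{dg}g .
$$
\end{lem}

\begin{proof}
Lemma \ref{lem:count} for the map $1/G_m$ gives $\sum_{G_m(z)=\zeta}(\Im z)^2\le(\Im \zeta^{-1})^2$ for $\Im\zeta<0$. Passing to polar coordinates in $\zeta$, we find that the image of $A_m$ under $|G_m|$ has the form $a(g)\,dg/g$ with $0\le a\le1$. Since $\log g_*=-\Sigma(m)-1$, Lemma \ref{lem:area} says that $\int_\ep^\infty(a(g)-1_{g<g_*})\,dg/g\to0$. Now integrate the inequality $(T(g)-T(g_*))(a(g)-1_{g<g_*})\ge0$ against $dg/g$ over $(\ep,\infty)$ and let $\ep\to0$.
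\end{proof}

\subsection{A pointwise bound}
For $m\in\M$ let $X,X'$ be independent with law $m$, and put $D_m=|X-X'|$. Define
$$
q_m(z)=1-\frac{\Im z}{\Im F_m(z)}\in[0,1),\qquad
T_m(g)=\frac1{32}\,\E\min\Bigl(1,\frac{(D_m-1)_+^2}{(g^{-1}+3)^2}\Bigr).
$$
The function $T_m$ is nondecreasing on $(0,\infty)$.

\begin{lem}\label{lem:point}
Let $z\in\HH$ and $\ell=|G_m(z)|^{-1}+3$. Then $q_m(z)\ge T_m(|G_m(z)|)$. If $q_m(z)\le1/2$, then $m([\Re z-2\ell,\Re z+2\ell])\ge1/8$.
\end{lem}

\begin{proof}
Write $q=q_m(z)$, fix $\theta\in[0,1]$, and put $f=F_m(z)-\theta$. By Lemma \ref{lem:U}, $|f|\le\ell$. Let $X_\theta$ have law $m^{(\theta)}$ and let $\xi=f/(z-X_\theta)$. Then
$$
\E\xi=1,\qquad \E|\xi|^2=\frac{\Im f}{\Im z}=\frac1{1-q}.
$$
Since $\min(1,|1-1/\xi|)\le2|\xi-1|$, we get
$$
\E\min\Bigl(1,\frac{|X_\theta-z+f|^2}{\ell^2}\Bigr)\le\min\Bigl(1,\frac{4q}{1-q}\Bigr)\le8q .
$$
The point $z-f$ is within distance $1/2$ of $a=z-F_m(z)+1/2$. Averaging over $\theta$ by \eqref{eq:average}, we obtain $\E\min(1,(|X-a|-\frac12)_+^2/\ell^2)\le8q$. The first claim follows, because $(D_m-1)_+\le(|X-a|-\frac12)_++(|X'-a|-\frac12)_+$.

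If $q\le1/2$, then $1\le\E|\xi|\le\frac12+\bigl(2\Prob(|\xi|\ge\frac12)\bigr)^{1/2}$. Hence $|X_\theta-z|\le2\ell$ with probability at least $1/8$, and we again average over $\theta$.
\end{proof}

\subsection{Two types of measures}
The entropy power is a multiple of the geometric mean of $D_m^2$. We separate the measures for which $D_m^2$ is often much smaller than this mean. Fix $\ep_0=e^{-6000}$.

\begin{defi}
For $m\in\M$ put $L(m)=\frac12\sqrt{\ep_0\PP(m)}$. We call $m$ \emph{clustered} if $\Prob(D_m\le2L(m))\ge1/64$, and \emph{spread} otherwise.
\end{defi}

\begin{lem}\label{lem:spread}
If $m$ is spread and $L=L(m)\ge1$, then $T_m(g)\ge2^{-10}\min(1,g^2L^2)$ for all $g>0$.
\end{lem}

\begin{proof}
With probability at least $1/2$ we have $D_m-1\ge L$. For $g\le1/L$ we have $g^{-1}+3\le4/g$, which gives the bound. For larger $g$ use the monotonicity of $T_m$.
\end{proof}

\begin{lem}\label{lem:cluster}
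Let $m_1,m_2\in\M$ and $\sigma=\PP(m_2)/\PP(m_1)\le1$. If $m_2$ is clustered, then
$$
\int_\HH T_{m_2}(|G_{m_1}|)\,dA_{m_1}\ge\frac12\log(1+\sigma).
$$
\end{lem}

\begin{proof}
Write $\PP_i=\PP(m_i)$ and $D=D_{m_2}$. We apply Lemma \ref{lem:bath} to $m_1$. For $g\le g_*\le\sqrt e$ we have $g^{-1}+3\le6/g$. Using $\min(1,s)\ge s/(1+s)$ and then $D^2\le2(D-1)_+^2+2$, we bound the integral from below by
\begin{equation}\label{eq:cl}
\frac1{64}\E\log\Bigl(1+\frac{(D-1)_+^2}{14\PP_1}\Bigr)\ge\frac1{64}\E\log\Bigl(1+\frac{D^2}{28\PP_1}\Bigr)-\frac1{64\PP_1}.
\end{equation}
By \eqref{eq:P}, $\E\log(D^2/\PP_2)=-3$. The law of $D$ has no atoms, so there is an event of probability exactly $1/64$ on which $D^2\le\ep_0\PP_2$. On its complement the conditional mean of $\log(D^2/\PP_2)$ is at least $(6000-192)/63>\log(28\cdot2^{128})$. Jensen's inequality for the convex function $\log(1+e^s)$ gives
$$
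\E\log\Bigl(1+\frac{D^2}{28\PP_1}\Bigr)\ge\frac{63}{64}\log(1+2^{128}\sigma)\ge64\log(1+\sigma),
$$
where we used $(1+\sigma)^{128}\le1+2^{128}\sigma$ for $\sigma\in[0,1]$. Finally, $\log(1+\sigma)\ge\sigma/2\ge1/(2\PP_1)$, so the term subtracted in \eqref{eq:cl} is at most $\frac12\log(1+\sigma)$.
\end{proof}

\section{Entropy power inequality}\label{sec:epi}

\subsection{The result}

\begin{thm}[Entropy power inequality]\label{thm:epi}
There is an absolute constant $C$ such that for all $m_1,m_2\in\M$
$$
\PP(m_1\otimes m_2)\ge\PP(m_1)+\PP(m_2)-C .
$$
\end{thm}

Theorem \ref{thm:BG} and Lemma \ref{lem:dim} translate this into the following statement.

\begin{cor}
Let $\lambda(N)$ and $\mu(N)$ be regular, and let $\nu$ be a random component of $V_\lambda\otimes V_\mu$. For every $\delta>0$, with probability tending to $1$,
$$
(\dim\nu)^{4/N^2}\ge(\dim\lambda)^{4/N^2}+(\dim\mu)^{4/N^2}-C-\delta .
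$$
\end{cor}

\subsection{The cost of smoothing}
For $m\in\M$ put
$$
I(m)=\frac2\pi\int_\HH \Im z\;|\Im G_m(z)|\;|G_m'(z)|^2\,d^2z .
$$

\begin{lem}\label{lem:cost}
We have $\Sigma(m\boxplus\un)-\Sigma(m)\le I(m)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:sub}, $G_{m\boxplus\un}=G_m\circ\omega$ with $\omega$ normalized. In particular, $m\boxplus\un\in\M$. Let
$$
H(w)=w+U(G_m(w))-\frac1{G_m(w)},\qquad \varphi(w)=\Im w-\Im H(w).
$$
Additivity of the $R$-transform gives $\omega(H(w))=w$ when $\Im w$ is large. By Lemma \ref{lem:U}, the harmonic function $\varphi$ satisfies $0\le\varphi\le|\Im G_m|/\pi^2<1$. By the Poisson formula, $\varphi(s+iY)/Y$ is nonincreasing in $Y$. Hence the set $\{\Im H>0\}$ contains the half-plane $\Im w>1$ and the vertical ray above each of its points, so it is connected. Consequently $\omega(H(w))=w$ on this whole set. The bracket in Proposition \ref{prop:gain} is therefore at most
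$$
(\Im w)^2-(\Im w-\varphi(w))_+^2\le2\varphi(w)\Im w\le\Im w\,|\Im G_m(w)| . \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:epi}}
Let $m=m_1\otimes m_2$ and $\PP_i=\PP(m_i)$. We may assume that $\sigma=\PP_2/\PP_1\le1$. Put $T=T_{m_2}$, $L=L(m_2)$, and
$$
\Gamma=\Sigma(m)-\Sigma(m_1)\ge0,\qquad\text{so that}\qquad \PP(m)=\PP_1e^{2\Gamma}.
$$
We first derive two lower bounds for $\Gamma$. By \eqref{eq:sub} and Lemma \ref{lem:point},
\begin{equation}\label{eq:push}
\Im\omega_1(z)-\Im z=q_{m_2}(\omega_2(z))\Im F_m(z)\ge T(|G_m(z)|)\Im F_m(z).
\end{equation}
If $\omega_1(z)=w$, then $G_m(z)=G_{m_1}(w)$ and $\Im F_m(z)=\Im F_{m_1}(w)\ge\Im w$. So \eqref{eq:push} gives $\Im z\le(1-T(|G_{m_1}(w)|))\Im w$. Together with Lemma \ref{lem:count} and Proposition \ref{prop:gain} this yields
\begin{equation}\label{eq:first}
\Gamma\ge\int_\HH T(|G_{m_1}|)\,dA_{m_1}.
\end{equation}
Lemma \ref{lem:count} also shows that the bracket in Proposition \ref{prop:gain} is at least $\sum_{\omega_1(z)=w}\Im z\,(\Im w-\Im z)$. Returning to the variable $z$ and using \eqref{eq:push}, we get
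\begin{equation}\label{eq:second}
\Gamma\ge\frac2\pi\int_\HH\Im z\;T(|G_m|)\,\Im F_m\;|G_m'|^2\,d^2z .
\end{equation}

If $m_2$ is clustered, then \eqref{eq:first} and Lemma \ref{lem:cluster} give $\PP(m)\ge\PP_1+\PP_2$. Let $M$ be a large absolute constant, to be fixed in Case 2. If $L<M$, then $\PP_2\le4M^2/\ep_0$ and the inequality $\Gamma\ge0$ suffices. From now on $m_2$ is spread and $L\ge M$, so Lemma \ref{lem:spread} applies to $T$.

\smallskip
\textit{Case 1: $|G_m|\le M/L$ everywhere in $\HH$.} Then $T(|G_m|)\ge2^{-10}|G_m|^2L^2/M^2$. Since $|G_m|\le1$, Lemma \ref{lem:U} gives $\Im F_m\ge|\Im G_m|/(2|G_m|^2)$. Hence \eqref{eq:second} implies
$$
I(m)\le\frac{2^{11}M^2}{L^2}\,\Gamma=\frac{C_1}{\PP_2}\,\Gamma,\qquad C_1=\frac{2^{13}M^2}{\ep_0}.
$$
By Theorem \ref{thm:SV}, formula \eqref{eq:smooth} and Lemma \ref{lem:cost},
$$
\frac12\log(1+\sigma)\le\Sigma(m\boxplus\un)-\Sigma(m_1)\le\Gamma+I(m)\le\Bigl(1+\frac{C_1}{\PP_2}\Bigr)\Gamma .
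$$
As $\log(1+\sigma)\le\sigma$, it follows that $2\Gamma\ge\log(1+\sigma)-C_1/\PP_1$. Therefore
$$
\PP(m)\ge(\PP_1+\PP_2)e^{-C_1/\PP_1}\ge\PP_1+\PP_2-2C_1 .
$$

\textit{Case 2: $|G_m|>M/L$ somewhere in $\HH$.} Since $G_m$ vanishes at infinity, there is a point $z$ with $|G_m(z)|=M/L$. At this point $|G_m(z)|^{-1}+3\le4L/M$. By \eqref{eq:sub},
$$
q_{m_1}(\omega_1(z))+q_{m_2}(\omega_2(z))=q_m(z)<1 .
$$
So one of the two terms is at most $1/2$. By Lemma \ref{lem:point}, one of the measures $m_1,m_2$ gives mass at least $1/8$ to an interval $[a-Y_0,a+Y_0]$ with $Y_0=8L/M$. For $M\ge8$ this cannot be $m_2$, which would then be clustered. Thus it is $m_1$.

Put $Y_1=L/40$ and $\Lambda=\log(Y_1/Y_0)=\log(M/320)$, and assume that $\Lambda\ge40$. Consider the region
$$
K=\{a+Y(s+i):\ |s|\le1,\ Y_0\le Y\le Y_1\}.
$$
Fix $s$ and let $f(Y)=-\Im G_{m_1}(a+Y(s+i))$. Every point of $[a-Y_0,a+Y_0]$ is within distance $\sqrt5\,Y$ of $a+Y(s+i)$, so
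$$
\frac1{40Y}\le f(Y)\le\frac1Y .
$$
In particular, $|G_{m_1}|\ge1/L$ and $T(|G_{m_1}|)\ge2^{-10}$ on $K$. Integration by parts gives $-\int_{Y_0}^{Y_1}Yf'(Y)\,dY\ge\Lambda/40-1$. By the Cauchy--Schwarz inequality,
$$
\int_{Y_0}^{Y_1}Y^3f'(Y)^2\,dY\ge\frac{(\Lambda/40-1)^2}\Lambda .
$$
The area element in $K$ is $Y\,ds\,dY$, and $f'^2\le2|G_{m_1}'|^2$. So \eqref{eq:first} gives
$$
\Gamma\ge2^{-10}A_{m_1}(K)\ge2^{-10}\cdot\frac2\pi\cdot\frac{(\Lambda/40-1)^2}\Lambda .
$$
We fix $M$ so large that the right-hand side exceeds $\frac12\log2$. Then $\PP(m)\ge2\PP_1\ge\PP_1+\PP_2$.

The theorem is proved with $C=2C_1$. \qed

\section{Monotonicity}\label{sec:mono}

In this section we follow the entropy power along the semigroup $m^{\otimes t}$. We first compute the deficit in the free version of the problem, and then show that it absorbs the error caused by quantization.

\subsection{The result}

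\begin{thm}[Monotonicity]\label{thm:mono}
There is an absolute constant $C$ such that for every $m\in\M$ the function
$$
t\mapsto\frac{\PP(m^{\otimes t})-C}t
$$
is nondecreasing on $[1,\infty)$. As $t\to\infty$, it converges to $e^{5/2}\bigl(\Var(m)-\frac1{12}\bigr)$.
\end{thm}

Theorems \ref{thm:epi} and \ref{thm:mono} remain true when $C$ is increased, so one constant serves for both. By Theorem \ref{thm:BG} and Lemma \ref{lem:dim} we obtain the following.

\begin{cor}
Let $\lambda(N)$ be regular. For a random component $\nu$ of $V_\lambda^{\otimes n}$ the variable $(\dim\nu)^{4/N^2}$ converges in probability to a number $P_n$, and $(P_n-C)/n$ is nondecreasing in $n$. For a random component $\nu$ of the restriction of $V_\lambda$ to $U(\lfloor\alpha N\rfloor)$ the variable $(\dim\nu)^{4/(\alpha N)^2}$ converges in probability to a number $P(\alpha)$, and $\alpha(P(\alpha)-C)$ is nonincreasing in $\alpha\in(0,1]$.
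\end{cor}

\subsection{A formula for the deficit}
Fix $m\in\M$ and $\ep>0$, and let $G(z)=G_m(z+i\ep)$. On the closed half-plane $\overline\HH$ consider the harmonic functions
\begin{equation}\label{eq:harm}
v=\Im z,\qquad y=-\Im G,\qquad h=\Im\frac1G=\frac y{|G|^2},\qquad r=h-v .
\end{equation}
We have $0<y<\pi$ and $r\ge\ep$. Put
\begin{equation}\label{eq:qV}
q=\frac rh\in(0,1],\qquad V=\frac ry=\frac q{|G|^2}.
\end{equation}
All these functions are smooth on $\overline\HH$, and $q=1$ on $\R$. Since $V$ is a ratio of harmonic functions with denominator $y$, for every $C^2$ function $\psi$ we have
\begin{equation}\label{eq:ratio}
\Delta\bigl(y\,\psi(V)\bigr)=y\,\psi''(V)\,|\nabla V|^2 .
\end{equation}

\begin{prop}\label{prop:identity}
In the notation above,
$$
\frac4\pi\int_\HH v\,r\,|G'|^2\,d^2z=\frac12+\frac1\pi\int_\HH q\,v\,y\,|\nabla\log V|^2\,d^2z .
$$
\end{prop}

\begin{proof}
By \eqref{eq:ratio}, $\Delta(y\log V)=-y|\nabla\log V|^2$. Also, $\Delta(y\log|G|^2)=2\nabla y\cdot\nabla\log|G|^2=4h|G'|^2$. Adding these and multiplying by $qv$, we get
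\begin{equation}\label{eq:local}
4vr|G'|^2=qvy|\nabla\log V|^2+qv\,\Delta(y\log q).
\end{equation}
Let us show that the last term is a divergence. The vector field $J=h\nabla y-y\nabla h$ has zero divergence. From $h\Delta q=-2\nabla h\cdot\nabla q$ and $v=h(1-q)$ we find
$$
qv\,\Delta(y\log q)=2(1-q)\,J\cdot\nabla q-hy\,\frac{1-q}q\,|\nabla q|^2 .
$$
Define
$$
\Phi(q)=\log q+1-q,\qquad \Psi(q)=q\log q+1-q-\tfrac32(1-q)^2 .
$$
Then $\Phi'=(1-q)/q$ and $\Psi'=2(1-q)+\Phi$. Moreover,
$$
\operatorname{div}\bigl(hy\,\Phi(q)\nabla q\bigr)=hy\,\Phi'(q)|\nabla q|^2+\Phi(q)\,J\cdot\nabla q .
$$
Therefore
$$
qv\,\Delta(y\log q)=\operatorname{div}\bigl(\Psi(q)J-hy\,\Phi(q)\nabla q\bigr).
$$

We integrate over the half-disc of radius $R$. There is no flux through the real line, since $\Phi(1)=\Psi(1)=0$. On the arc $z=Re^{i\phi}$ we use the expansion $1/G=z+i\ep+a_0+O(1/z)$ with $a_0\in\R$, which can be differentiated. It shows that $q\ge\ep/(2R)$ for large $R$, that $q\to0$ for each $\phi\in(0,\pi)$, and that the outward normal component of $J$ is $-2R^{-1}\sin^2\phi+O(R^{-2})$. Further,
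$$
hy\nabla q=y(\nabla h-\nabla v-q\nabla h)=O\bigl(R^{-1}(q+R^{-2})\bigr),\qquad |\Phi(q)|\le|\log q| .
$$
By bounded convergence, the flux of $hy\,\Phi(q)\nabla q$ tends to $0$, and the flux of $\Psi(q)J$ tends to $-\pi\Psi(0)=\pi/2$. The other two terms in \eqref{eq:local} are nonnegative, so we can let $R\to\infty$.
\end{proof}

\begin{rem}
The left-hand side in Proposition \ref{prop:identity} plays for $\boxplus$ the role that the functional $\mathcal J$ below plays for $\otimes$. The fact that it is at least $1/2$ is the infinitesimal form of the one-variable theorem of \cite{ShT}. We need the remainder term as well.
\end{rem}

\subsection{The rate of growth}
For $m\in\M$ define
$$
\mathcal J(m)=\frac4\pi\int_\HH\Im z\,\bigl(\Im F_m(z)-\Im z\bigr)\,|G_m'(z)|^2\,d^2z\ge0 .
$$

\begin{prop}\label{prop:rate}
There is an absolute constant $C$ such that $2\mathcal J(m)\ge1-C/\PP(m)$ for all $m\in\M$.
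\end{prop}

\begin{proof}
We have $\Im F_m-\Im z\ge q_m\Im z$, so $\mathcal J(m)\ge2\int q_m\,dA_m$. If $m$ is clustered, Lemmas \ref{lem:point} and \ref{lem:cluster} with $m_1=m_2=m$ give $\mathcal J(m)\ge\log2>1/2$. If $L=L(m)<1$, then $\PP(m)\le4/\ep_0$ and the bound $\mathcal J\ge0$ suffices. So let $m$ be spread with $L\ge1$.

Fix $\ep>0$ and use the notation \eqref{eq:harm}, \eqref{eq:qV}. By Lemma \ref{lem:U}, $\Im F_m(z+i\ep)\ge h-y/\pi^2$. Restricting the integral which defines $\mathcal J(m)$ to the half-plane $\HH+i\ep$, we get
\begin{equation}\label{eq:J}
\mathcal J(m)\ge\frac4\pi\int_\HH v\Bigl(r-\ep-\frac y{\pi^2}\Bigr)|G'|^2\,d^2z .
\end{equation}
We will use Green's formula $\int_\HH v\,\Delta f\,d^2z=\int_\R f\,ds$. It holds for functions on $\overline\HH$ with locally Lipschitz gradient such that $f=O(|z|^{-2})$ and $\nabla f=O(|z|^{-3})$. Note that $\int_\R y\,ds=\pi$. Taking $f=y^2$ and $f=y^3$, we obtain
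\begin{equation}\label{eq:errors}
\int_\HH v|G'|^2\,d^2z=\frac12\int_\R y^2\,ds\le\frac{\pi^2}2,\qquad \int_\HH vy|G'|^2\,d^2z=\frac16\int_\R y^3\,ds .
\end{equation}

Next we bound the remainder in Proposition \ref{prop:identity} from below. Since $h\ge\Im F_m(z+i\ep)$, Lemmas \ref{lem:point} and \ref{lem:spread} give
$$
q(z)\ge q_m(z+i\ep)\ge2^{-10}\min(1,|G(z)|^2L^2).
$$
Put $V_0=2^{-10}L^2$. If $|G|\le1/L$, then $V=q/|G|^2\ge V_0$. So on the set $\{V<V_0\}$ we have $|G|>1/L$. Hence this set is bounded, and $q\ge2^{-10}$ on it. Let
$$
\psi(V)=\Bigl(\log\frac{V_0}V+\frac V{V_0}-1\Bigr)1_{V<V_0}.
$$
This function is nonnegative and nonincreasing, $\psi'$ is locally Lipschitz, and $\psi''(V)=V^{-2}1_{V<V_0}$. Formula \eqref{eq:ratio} holds for it almost everywhere. On the real line $V=|G|^{-2}\le y^{-2}$. Thus Green's formula gives
$$
\int_\HH qvy|\nabla\log V|^2\,d^2z\ge2^{-10}\int_\HH v\,\Delta(y\psi(V))\,d^2z\ge2^{-10}\int_\R y\,\psi(y^{-2})\,ds .
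$$
Combining this with Proposition \ref{prop:identity}, \eqref{eq:J} and \eqref{eq:errors}, we arrive at
$$
\mathcal J(m)\ge\frac12-2\pi\ep+\int_\R\Bigl(2^{-10}\psi(y^{-2})-\frac{2y^2}{3\pi^2}\Bigr)\frac{y\,ds}\pi .
$$
If $V_0y^2\ge e^{1025}$, then $\psi(y^{-2})\ge2^{10}$, and the bracket is positive because $y<\pi$. Otherwise the bracket is at least $-e^{1025}/V_0$. Since $y\,ds/\pi$ is a probability measure, letting $\ep\to0$ gives $\mathcal J(m)\ge\frac12-e^{1025}/V_0$. It remains to recall that $V_0=2^{-12}\ep_0\PP(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}
Let $\omega$ be the map from \eqref{eq:subt}. A point $w\in\HH$ has at most one preimage under $\omega$, namely $z=tw-(t-1)F_m(w)$. So the bracket in Proposition \ref{prop:gain} is at least
$$
(\Im w)^2-\bigl(\Im w-(t-1)(\Im F_m(w)-\Im w)\bigr)_+^2\ge0 .
$$
By Fatou's lemma and Proposition \ref{prop:rate},
$$
\liminf_{t\downarrow1}\frac{\Sigma(m^{\otimes t})-\Sigma(m)}{t-1}\ge\mathcal J(m)\ge\frac12\Bigl(1-\frac C{\PP(m)}\Bigr).
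$$
Put $p(t)=\PP(m^{\otimes t})$. We apply the last inequality to $m^{\otimes t}$ and use $(m^{\otimes t})^{\otimes s}=m^{\otimes ts}$. The result is $t\,D_+p(t)\ge p(t)-C$ for all $t\ge1$, where $D_+$ is the lower right derivative. Equivalently, $D_+\bigl((p(t)-C)/t\bigr)\ge0$. The moments of $m^{\otimes t}$ are polynomials in $t$, so $p$ is continuous by Lemma \ref{lem:dim}. Hence $(p(t)-C)/t$ is nondecreasing.

It remains to find the limit. Put $b=\Var(m)-\frac1{12}$. Comparing the linear terms of the $R$-transforms, we see that $b=\Var(m^{(0)})$. If $b=0$, then all $m^{\otimes t}$ are shifts of $\un$ and the claim is clear. Let $b>0$. Since $R_{m^{\otimes t}}=R_\un+t(R_m-R_\un)$, the measure $m^{\otimes t}$, centered and contracted by the factor $\sqrt t$, converges in moments to the semicircle law of variance $b$. The energy of this law is $\frac12\log b-\frac14$. By Lemma \ref{lem:dim}, the relation $p(t)/t\to e^{5/2}b$ will follow once we check that the density of $m^{\otimes t}$ is $O(t^{-1/2})$.

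Let $w=\omega(z)$ and $f=F_m(w)$. Then \eqref{eq:subt} gives $q_m(w)<1/t$. The first estimate in the proof of Lemma \ref{lem:point}, for $\theta=0$ and $\ell=|G_m(w)|^{-1}+3$, yields
$$
\ell^{-2}\,\E\min(1,|X_0-w+f|^2)\le8/t .
$$
Since $m^{(0)}$ is not a point mass, $\inf_{a\in\mathbb C}\E\min(1,|X_0-a|^2)>0$. Therefore $\ell\ge c\sqrt t$ with $c>0$ depending only on $m$. Thus $|G_{m^{\otimes t}}(z)|=|G_m(w)|=O(t^{-1/2})$ uniformly in $z\in\HH$, which gives the required bound on the density. \qed

\section{Examples}\label{sec:examples}

\subsection{The semicircle law}
Tensoring with the trivial representation changes nothing and $\PP(\un)=1$, so one might expect both theorems to hold with $C=1$. This is false. Let $m$ be the semicircle law of variance $s\ge\pi^{-2}$. Then $m\in\M$ and $\PP(m)=e^{5/2}s$. If either the inequality of Theorem \ref{thm:epi} or the monotonicity in Theorem \ref{thm:mono} holds with a constant $C$, then $(\PP(m^{\otimes n})-C)/n\ge\PP(m)-C$ for all $n$. In the limit this reads $e^{5/2}(s-\frac1{12})\ge e^{5/2}s-C$. Thus
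$$
C\ge\frac{e^{5/2}}{12}=1.015\ldots
$$
Since $s$ can be arbitrarily large, the correction cannot be replaced by a quantity which tends to zero for large entropy powers.

\subsection{Rectangular Young diagrams}
The inequality for dimensions is a property of typical components, and it can fail even for the component with the largest highest weight. Fix $0<p<1/2$ and $a>0$. Let $\lambda$ have $\lfloor pN\rfloor$ coordinates equal to $\lfloor aN\rfloor$, the others being zero. Its limit shape $m_a$ has density $1$ on $[0,1-p]\cup[a+1-p,a+1]$, so
$$
\Sigma(m_a)=2p(1-p)\log a+c_p+o(1),\qquad a\to\infty,
$$
where $c_p$ depends only on $p$. The component $2\lambda$ of $V_\lambda\otimes V_\lambda$ has limit shape $m_{2a}$. We have $\PP(m_a)\to\infty$ and $\PP(m_{2a})/\PP(m_a)\to2^{4p(1-p)}<2$. Hence $2\PP(m_a)-\PP(m_{2a})$ is unbounded.

\section*{Appendix A}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

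At the level of Fisher information no correction is needed. For $m\in\M$ define
$$
\mathcal F(m)=\int\Bigl(\frac{dm^{(1)}}{dm^{(0)}}-1\Bigr)^2dm^{(0)}>0,
$$
and put $\mathcal F(m)=\infty$ if $m^{(1)}$ is not absolutely continuous with respect to $m^{(0)}$. This definition is modelled on Kagan's discrete Fisher information \cite{K}. The proof below is the projection argument used in \cite{K} and, for free variables, in \cite{V5}.

\begin{prop}
For all $m_1,m_2\in\M$,
$$
\frac1{\mathcal F(m_1\otimes m_2)}\ge\frac1{\mathcal F(m_1)}+\frac1{\mathcal F(m_2)} .
$$
\end{prop}

\begin{proof}
Let $m=m_1\otimes m_2$. Take free self-adjoint variables $X_1,X_2$ with laws $m_1^{(0)},m_2^{(0)}$ in a von Neumann algebra with a faithful normal tracial state $\tau$. Their sum $S$ has law $m^{(0)}$. By Biane's theorem \cite{Bi}, the conditional expectation of $(z-S)^{-1}$ given $X_i$ is $(\omega_i(z)-X_i)^{-1}$. If $\mathcal F(m_i)<\infty$ and $\xi_i=dm_i^{(1)}/dm_i^{(0)}$, then by \eqref{eq:sub}
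$$
\tau\bigl(\xi_i(X_i)(z-S)^{-1}\bigr)=\frac1{F_{m_i}(\omega_i(z))-1}=G_{m^{(1)}}(z).
$$
Hence $\xi=dm^{(1)}/dm^{(0)}$ exists, and $\xi(S)$ is the conditional expectation of $\xi_i(X_i)$ given $S$. So $\mathcal F(m)\le\mathcal F(m_i)$, which suffices when one of the $\mathcal F(m_i)$ is infinite. If both are finite, the variables $\xi_i(X_i)-1$ are centered and free, hence orthogonal. Projecting their convex combination, we get
$$
\mathcal F(m)\le a^2\mathcal F(m_1)+(1-a)^2\mathcal F(m_2),\qquad 0\le a\le1 .
$$
It remains to minimize over $a$.
\end{proof}

\begin{thebibliography}{ABBN}

\bibitem[ABBN]{ABBN} S. Artstein, K. Ball, F. Barthe, A. Naor, \textit{Solution of Shannon's problem on the monotonicity of entropy}, J. Amer. Math. Soc. 17 (2004), 975--982.

\bibitem[BB]{BB} S. Belinschi, H. Bercovici, \textit{Atoms and regularity for measures in a partially defined free convolution semigroup}, Math. Z. 248 (2004), 665--674.

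\bibitem[Bi]{Bi} P. Biane, \textit{Processes with free increments}, Math. Z. 227 (1998), 143--174.

\bibitem[BG]{BG} A. Bufetov, V. Gorin, \textit{Representations of classical Lie groups and quantized free convolution}, Geom. Funct. Anal. 25 (2015), 763--814.

\bibitem[Ga]{Ga} L. Gavalakis, \textit{Approximate discrete entropy monotonicity for log-concave sums}, Combin. Probab. Comput. 33 (2024), 196--209.

\bibitem[K]{K} A. Kagan, \textit{A discrete version of the Stam inequality and a characterization of the Poisson distribution}, J. Statist. Plann. Inference 92 (2001), 7--12.

\bibitem[NS]{NS} A. Nica, R. Speicher, \textit{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem[Sha]{Sha} J. H. Shapiro, \textit{The essential norm of a composition operator}, Ann. of Math. 125 (1987), 375--404.

\bibitem[Sh]{Sh} D. Shlyakhtenko, \textit{A free analogue of Shannon's problem on monotonicity of entropy}, Adv. Math. 208 (2007), 824--833.

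\bibitem[ShT]{ShT} D. Shlyakhtenko, T. Tao, \textit{Fractional free convolution powers}, with an appendix by D. Jekel, Indiana Univ. Math. J. 71 (2022), 2551--2594.

\bibitem[St]{St} A. J. Stam, \textit{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control 2 (1959), 101--112.

\bibitem[SV]{SV} S. Szarek, D. Voiculescu, \textit{Volumes of restricted Minkowski sums and the free analogue of the entropy power inequality}, Comm. Math. Phys. 178 (1996), 563--570.

\bibitem[T]{T} T. Tao, \textit{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010), 603--639.

\bibitem[V1]{V1} D. Voiculescu, \textit{The analogues of entropy and of Fisher's information measure in free probability theory, I}, Comm. Math. Phys. 155 (1993), 71--92.

\bibitem[V5]{V5} D. Voiculescu, \textit{The analogues of entropy and of Fisher's information measure in free probability theory, V}, Invent. Math. 132 (1998), 189--227.

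\end{thebibliography}
\end{document}
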